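\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informaltheorem}{Main results}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}

\title[Fourier scaling for chains with deterministic bulk]{Fourier scaling for boundary-driven chains with deterministic bulk dynamics}
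\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a pinned chain of scalar oscillators that conducts heat between two Langevin thermostats at the rate predicted by Fourier's law, up to an arbitrarily slowly growing factor. Its bulk dynamics is Hamiltonian, nearest-neighbor, translation invariant and independent of the length $N$. It is obtained from the harmonic chain by adding elastic collisions on a null set in the plane of two neighboring positions. For all temperatures the chain has a unique absolutely continuous steady state. Given any $\psi(N)\to\infty$, the collision set can be chosen so that the conductance $G_N$ satisfies $1/\psi(N)\le NG_N\le\psi(N)$ for all large $N$. If the collision set may vary along the chain, $G_N$ is exactly of order $1/N$. The proof bounds the conductance of chains with semi-transparent mirrors, uniformly in the fine structure of the mirrors, and then removes the randomness scale by scale.
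\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

According to Fourier's law, a bar of length $N$ whose ends are held at slightly different temperatures carries a heat current of order $1/N$. Deriving this from a Hamiltonian, with randomness entering only at the two ends, is the challenge formulated in \cite{BLR}. The usual starting point is the pinned chain with state $z=(q,p)\in\R^N\times\R^N$ and energy
\[
  H(q,p)=\tfrac12|p|^2+\frac\nu2\sum_{x=1}^Nq_x^2+\frac\kappa2\sum_{x=0}^N(q_{x+1}-q_x)^2
  =\tfrac12|p|^2+\tfrac12q^\top Kq,
\]
where $q_0=q_{N+1}=0$ and $\nu,\kappa>0$. Write $F=-Kq$ for the force. Thermostats with friction $\gamma>0$ and temperatures $T_1,T_N$ act on the end sites:
\begin{equation}\label{eq:SDE}
\begin{aligned}
  \dd q_x&=p_x\dd t, &&1\le x\le N,\\
  \dd p_x&=F_x\dd t, &&2\le x\le N-1,\\
  \dd p_i&=F_i\dd t-\gamma p_i\dd t+\sqrt{2\gamma T_i}\dd W_i, &&i\in\{1,N\},
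\end{aligned}
\end{equation}
with independent Brownian motions $W_1,W_N$. This harmonic chain is ballistic: its current does not decay with $N$ \cite{RLL}. Recent quantitative results on anharmonic steady states \cite{Menegaki,Lu} require perturbations that vanish as $N\to\infty$, and they recover the scales of the harmonic chain. Our aim is to treat a nonlinear interaction that is fixed once and for all.

The interaction is a hard core. Let $\DD$ be the set of dyadic rationals and $\TT=\R/\Z$. Given Borel sets $E_a\subset\TT$ for $a\in\DD$, we add to \eqref{eq:SDE} the rule
\begin{equation}\label{eq:rule}
  p_x\longrightarrow-p_x\quad\text{whenever}\quad q_x=a\ \text{ and }\ q_{x-1}\bmod1\in E_a,
  \qquad 2\le x\le N-1.
\end{equation}
This is the billiard dynamics for the potential $\sum_xU(q_{x-1},q_x)$, where $U=+\infty$ on the \emph{mirrors} $\{(s,a):s\bmod1\in E_a\}$ and $U=0$ elsewhere. Each collision is a specular reflection in configuration space, so it preserves energy, Liouville measure and time reversibility. The total length $\sum_a|E_a|$ will be finite, and almost every trajectory then has finitely many collisions in bounded time. The trajectory is a function of the initial state and of $W_1,W_N$ alone. We ask two questions.

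\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item \emph{Does the chain settle into a steady state?} The dynamics is discontinuous and is defined only almost everywhere, so the hypoelliptic theory does not apply.
\item \emph{How does its current depend on $N$?} The relevant quantity is the conductance $G_N(T)$, the derivative of the steady current with respect to the temperature difference at temperature $T$. Fourier's law predicts $G_N\asymp1/N$.
\end{enumerate}

\begin{informaltheorem}[informal]
Let $\psi(N)\to\infty$. There are sets $E_a$, independent of $N$ and of arbitrarily small total length, with the following properties.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item \emph{Steady state.} For all $N\ge4$ and all $T_1,T_N>0$, every absolutely continuous initial law converges in total variation to the same invariant measure $\pi_N$.
\item \emph{Fourier scaling.} For every $T>0$ the conductance exists, and for all large $N$
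\[
  \frac1{\psi(N)}\le N\,G_N(T)\le\psi(N).
\]
\end{enumerate}
If the sets may depend on the site $x$, but still not on $N$, they can be chosen so that \textup{(A)} holds and $c\le NG_N(T)\le C$ for all large $N$.
\end{informaltheorem}

In particular $G_N=N^{-1+o(1)}$, and a suitable $\psi$ excludes logarithmic and iterated logarithmic corrections. There is no bulk noise, no external driving, no auxiliary degree of freedom and no parameter tuned with $N$. We know of no earlier translation-invariant Hamiltonian chain of coupled oscillators for which this scaling has been proved.

The result is not the full Fourier law. We do not prove that $NG_N$ converges, and in the translation-invariant case we cannot remove $\psi$. The bounds concern linear response. The interaction is singular and is built for the purpose, and we prove nothing about smooth potentials such as the quartic one.

The proof passes through chains with \emph{semi-transparent} mirrors, which reflect with a probability depending on $q_{x-1}$. If every mirror keeps a little randomness, measured by $\eps$, we show that $c\eps\le NG_N\le C/\eps$. The main point is that $c$ and $C$ do not depend on how wildly the reflection probability oscillates. At fixed $N$, on the other hand, a given reflection probability can be imitated by a rapidly oscillating one that is much closer to $\{0,1\}$, because the digits of the neighbor's position serve as coin tosses. We repeat this step with $\eps\to0$. Since the first bound is blind to the oscillations, each step can be made accurate for as long a range of lengths as we wish.

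Section~\ref{sec:model} defines the dynamics and states the theorems. Section~\ref{sec:inputs} treats semi-transparent mirrors at fixed length, and Section~\ref{sec:bounds} proves the conductance bounds for them. Section~\ref{sec:proof} removes the randomness. Appendix~\ref{app:area} contains an identity for planar curves.

\subsection*{Related work}
For smooth anharmonic chains, existence of the steady state and convergence to it at fixed $N$ are proved in \cite{EPR,RBT,CEHR}. These results give no decay of the current in $N$. Menegaki \cite{Menegaki} obtains relaxation rates polynomial in $N$ for weak perturbations of the harmonic chain. Lu \cite{Lu} proves a dimension-free logarithmic Sobolev inequality and entropy decay in time $N^3$ when the Hessian of the perturbation is of order $N^{-3}$. That paper was our starting point. We keep its harmonic reference chain and thermostats, but not its perturbative method.

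Fourier's law is known for harmonic chains with noise at every site: self-consistent reservoirs \cite{BLL}, conservative momentum noise \cite{BO05}, and velocity flips \cite{BO11}. Our semi-transparent mirrors are a singular variant of the flip model, and the quadratic observable in our lower bound is adapted from the computations used there.

Among deterministic models, the closest result is that of Canestrari, Liverani and Olla \cite{CLO}. They derive the heat equation for a harmonic chain driven by an external chaotic field whose time scale is at most $N^{-\alpha}$, $\alpha>6$. Dolgopyat and Liverani \cite{DL} obtain stochastic energy exchange from weakly coupled geodesic flows at fixed $N$. Ruelle \cite{Ruelle} treats a mechanical chain in which kinetic energy fluctuations are removed. Normal transport is also known for independent particles among fixed scatterers \cite{BS,BNPP,Lefevere}. Quenched disorder can slow down transport as well \cite{AH,DHO}, with exponents that in the harmonic case depend on the baths \cite{Dhar}.

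Several ideas below are borrowed. Angel, Burdzy and Sheffield \cite{ABS} showed that random reflection laws can be approximated by finely structured deterministic mirrors. Building an example through successive approximations, each accurate up to a larger scale, is in the spirit of Anosov and Katok \cite{AK}. Decompositions into forward and backward martingales go back to Lyons and Zheng \cite{LZ}.

\subsection*{Use of AI tools}
This manuscript was written by an AI system and has not been independently refereed.

\section{The model and main results}\label{sec:model}

\subsection{Chains with mirrors}

Throughout, $N\ge4$, and the sites $2\le x\le N-1$ are called \emph{bulk} sites. The \emph{depth} $d(a)$ of $a\in\DD$ is the least $k\ge0$ with $2^ka\in\Z$. Fix $\eta\in(0,\frac12]$ and put
\begin{equation}\label{eq:w}
  w_a=\eta\,4^{-d(a)}e^{-|a|},\qquad\text{so that}\qquad\sum_{a\in\DD}w_a\le6\eta .
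\end{equation}
A \emph{field} is a family $\rho=(\rho_{x,a})_{x\ge2,\,a\in\DD}$ of Borel functions $\TT\to[0,1]$ with $\int_\TT\rho_{x,a}=w_a$. We regard these as periodic functions on $\R$. A field does not depend on $N$. It is \emph{homogeneous} if it does not depend on $x$, and \emph{deterministic} if it takes only the values $0$ and $1$.

A \emph{visit} is a time $t>0$ at which $q_x(t)=a$ for some bulk site $x$ and some $a\in\DD$. The chain $Z_t$ with field $\rho$ is defined as follows. Run \eqref{eq:SDE} and mark each visit independently with probability $\rho_{x,a}(q_{x-1})$. At the first marked visit, reverse $p_x$ and start again. The process is killed if the marked visits have no first element or if reflections accumulate, and $\zeta$ denotes its lifetime. By Lemma~\ref{lem:wellposed}, $\zeta=\infty$ almost surely for Lebesgue-almost every initial state. We write $\cP_t$ for the semigroup. For a homogeneous deterministic field $\rho_{x,a}=\mathbf 1_{E_a}$, this is the rule \eqref{eq:rule}.

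If $\pi_N$ is invariant and has finite second moments, its heat current is
\[
  J_N(T_1,T_N)=\gamma\bigl(T_1-\pi_N(p_1^2)\bigr)=\gamma\bigl(\pi_N(p_N^2)-T_N\bigr).
\]
The \emph{conductance} is
\begin{equation}\label{eq:G}
  G_N(T)=\lim_{T_N\uparrow T}\frac{J_N(T,T_N)}{T-T_N}.
\end{equation}

\subsection{The translation-invariant chain}

\begin{theorem}[Fourier scaling]\label{thm:main}
Let $\nu,\kappa,\gamma>0$ and $\eta\in(0,\frac12]$, and let $\psi(N)\to\infty$. There is a homogeneous deterministic field with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $N\ge4$ and $T_1,T_N>0$, the chain has a unique absolutely continuous invariant probability measure $\pi_N$. It has finite second moments, and $\|\mu\cP_t-\pi_N\|_{\mathrm{TV}}\to0$ for every absolutely continuous probability measure $\mu$.
\item The limit \eqref{eq:G} exists for all $N\ge4$ and $T>0$.
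\item For every compact $I\subset(0,\infty)$ there is $N_0$ such that
\[
  \frac1{\psi(N)}\le N\,G_N(T)\le\psi(N),\qquad N\ge N_0,\quad T\in I.
\]
\end{enumerate}
\end{theorem}

\subsection{Site-dependent mirrors}

The factor $\psi$ is the price of making all sites deterministic at the same pace. It disappears if the construction starts later at more distant sites.

\begin{theorem}[Exact order]\label{thm:graded}
Let $\nu,\kappa,\gamma>0$ and $\eta\in(0,\frac12]$. There is a deterministic field satisfying \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main} such that, for every compact $I\subset(0,\infty)$, there are $c,C,N_0>0$ with
\[
  c\le N\,G_N(T)\le C,\qquad N\ge N_0,\quad T\in I.
\]
\end{theorem}

Both fields are limits of fields of the following kind. A \emph{step field} is a field in which every $\rho_{x,a}$ is a step function, for each $x$ all but finitely many $\rho_{x,a}$ equal the constant $w_a$, and
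\begin{equation}\label{eq:step}
  \eps_xw_a\le\rho_{x,a}\le1-\eps_x\qquad\text{for some }\eps_x\in(0,\tfrac12].
\end{equation}
Two numbers attached to a step field will matter:
\[
  \varpi_N(\rho)=\min_{2\le x\le N-1}\ \prod_{a\in\DD}(1-\sup\rho_{x,a})>0,
  \qquad
  \cC_N(\rho)=\frac1N\sum_{x=2}^{N-1}\frac1{\eps_x}\ge1.
\]
The \emph{transparency} $\varpi_N$ controls mixing at fixed length (Proposition~\ref{prop:mixing}), and $\cC_N$ controls the conductance at all lengths (Proposition~\ref{prop:bounds}). Neither depends on the number or size of the steps.

Below, temperatures range over a compact subset of $(0,\infty)$. Constants may depend on this set and on $\nu,\kappa,\gamma,\eta$. Except in \eqref{eq:gauss} and Proposition~\ref{prop:bounds}, and in estimates derived from the latter, they may also depend on $N$.

\section{Estimates at fixed length}\label{sec:inputs}

\subsection{Path measure and time reversal}

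Since $\kappa>0$, the linear system \eqref{eq:SDE} is controllable from the boundary and has a positive Gaussian transition density $\sk_t(z,y)$. Let $\BB_t^{z,y}$ be the law of its bridge from $z$ to $y$, multiplied by $\sk_t(z,y)$. If $Z^0$ solves \eqref{eq:SDE} from $z$, the bridge can be realized as
\begin{equation}\label{eq:bridge}
  Z^0_s+\Cov(Z^0_s,Z^0_t)\Cov(Z^0_t)^{-1}(y-Z^0_t),\qquad0\le s\le t.
\end{equation}
In the uniform norm this path depends continuously on $(z,y,T_1,T_N)$. It satisfies the first two lines of \eqref{eq:SDE}, so its bulk momenta depend continuously on these parameters in $C^1$.

Let $\Sigma$ be the disjoint union of the hyperplanes $\Sigma_{x,a}=\{q_x=a\}$ over bulk sites $x$ and $a\in\DD$. On $\Sigma_{x,a}$ let
\[
  \sigma(\mathrm dy)=|p_x|\prod_{x'\ne x}\mathrm dq_{x'}\dd p,\qquad \rho(y)=\rho_{x,a}(q_{x-1}),
\]
and let $R$ reverse $p_x$. Call a state \emph{regular} if all its bulk momenta are nonzero.

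We use two facts about Gaussian processes with $C^1$ paths and nondegenerate marginals \cite[Chapters~1 and~6]{AW}. The first is Bulinskaya's lemma: almost surely, a given level is never reached with zero derivative. Hence, from a regular state or under a bridge between regular states, bulk momenta have finitely many zeros in bounded time, all simple, and all visits are transversal. The second is the Rice formula with weights. For measurable $\Phi\ge0$ and regular $z$, it reads
\begin{equation}\label{eq:rice}
  \E_z\sum_{\text{visits }t}\Phi(Z^0_{[0,t]})
  =\int_0^\infty\!\dd t\int_\Sigma\sigma(\mathrm dy)\int\Phi\dd\BB_t^{z,y}.
\end{equation}
It also applies under a bridge. In particular, almost surely no visit occurs in a given $\sigma$-null set.

For a harmonic path on $[0,t]$, let $S$ be the product of $1-\rho$ over its visits in $(0,t)$. Define a measure on paths with reflections by
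\begin{equation}\label{eq:series}
  \BB_t^{\rho,z,y}=\sum_{n\ge0}\int
  \bigl(S\,\BB_{t_1}^{z,y_1}\bigr)*\bigl(S\,\BB_{t_2-t_1}^{Ry_1,y_2}\bigr)*\dots*\bigl(S\,\BB_{t-t_n}^{Ry_n,y}\bigr)
  \prod_{l=1}^n\rho(y_l)\,\sigma(\mathrm dy_l)\dd t_l ,
\end{equation}
where $*$ is concatenation and $0<t_1<\dots<t_n<t$. Let $\sk_t^\rho(z,y)$ be its mass. Apply \eqref{eq:rice} to each reflection in turn. This shows that the law of $Z_{[0,t]}$ on $\{t<\zeta\}$ is $\int\BB_t^{\rho,z,y}\dd y$. It also shows that \eqref{eq:rice} holds for the visits of $Z$ before $\zeta$, with $\BB^\rho$ in place of $\BB$ and with $y$ the incoming state.

Let $\Theta(q,p)=(q,-p)$, and let $\hat\omega_s=\Theta\omega_{t-s}$ be the reversal of a path $\omega$ on $[0,t]$. For a path functional $\Phi$ put $\hat\Phi(\omega)=\Phi(\hat\omega)$. The heat received from thermostat $i\in\{1,N\}$ is
\begin{equation}\label{eq:heat}
  Q^i_t=\gamma\int_0^t(T_i-p_i^2)\dd s+\sqrt{2\gamma T_i}\int_0^tp_i\dd W_i
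  =\Bigl[\tfrac12p_i^2\Bigr]_0^t-\int_0^tF_ip_i\dd s .
\end{equation}
Thus $\hat Q^i_t=-Q^i_t$ and $Q^1_t+Q^N_t=H(Z_t)-H(Z_0)$. The harmonic chain satisfies local detailed balance (see, e.g., \cite{MNV}):
\begin{equation}\label{eq:ldb}
  \int\Phi\dd\BB_t^{z,y}=\int\hat\Phi\;e^{Q^1_t/T_1+Q^N_t/T_N}\dd\BB_t^{\Theta y,\Theta z}.
\end{equation}
Indeed, without friction the path measure started from Lebesgue measure is invariant under reversal. The Girsanov density of the friction is $\exp(-\sum_iQ^i_t/2T_i)$ times a reversal-invariant functional. This gives \eqref{eq:ldb} for almost all $z,y$, and continuity gives it for all. The identity extends term by term to \eqref{eq:series}, because the heats are additive, $\hat S=S$, and $\Theta R$ preserves $\rho\sigma$.

Let $\mu_T$ denote the Gibbs measure proportional to $e^{-H/T}$, and also its density. Take $T\ge\max\{T_1,T_N\}$ and put $b_i=1/T_i-1/T\ge0$ and $D_t=\sum_ib_iQ^i_t$. By It\^o's formula,
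\begin{equation}\label{eq:h}
  e^{D_t}-\int_0^te^{D_s}h(Z_s)\dd s\ \text{ is a local martingale},\qquad
  h=\gamma\sum_ib_iT_i\bigl(1-p_i^2/T\bigr)\le C.
\end{equation}
Therefore \eqref{eq:ldb} yields, for regular $y$,
\begin{gather}
  \E_{\mu_T}[\Phi;\,t<\zeta]=\E_{\mu_T}[\hat\Phi\,e^{D_t};\,t<\zeta],\label{eq:reversal}\\
  \int\mu_T(z)\,\sk_t^\rho(z,y)\dd z=\mu_T(y)\,\E_{\Theta y}[e^{D_t};\,t<\zeta]\le e^{Ct}\mu_T(y).\label{eq:domination}
\end{gather}

Under $\mu_T$ the positions have covariance $TK^{-1}$, and $\nu\le K\le\nu+4\kappa$. Conditioning on $(q_{x-1},q_x)$ gives, for $\phi\ge0$ on $\TT$ and $v\in\R^N$,
\begin{equation}\label{eq:gauss}
  \int_{\Sigma_{x,a}}\phi(q_{x-1})(1+p_x^2)\bigl(1+(v\cdot q)^2\bigr)\,\mu_T\dd\sigma
  \le C(1+|v|^2)\,e^{-ca^2}\int_\TT\phi ,
\end{equation}
with $c,C$ independent of $N$.

\begin{lemma}[Well-posedness and stability]\label{lem:wellposed}
Let $\rho$ be a field.
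\begin{enumerate}[label=\textup{(\roman*)}]
\item For almost every initial state, almost surely $\zeta=\infty$ and each $\Sigma_{x,a}$ is visited finitely often in bounded time.
\item If $T_1=T_N=T$, the chain started from $\mu_T$ is stationary, its law is invariant under reversal, and its visits have intensity $\mu_T\,\sigma\dd t$.
\item If $\rho^j$ are fields with $\sum_a\|\rho^j_{x,a}-\rho_{x,a}\|_{L^1(\TT)}\to0$ for each $x$, then for every absolutely continuous initial law the laws of $Z_{[0,t]}$ converge in total variation.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:w} and \eqref{eq:gauss}, $\int\rho\,\mu_T\dd\sigma<\infty$. The bound \eqref{eq:domination} also holds without reflections, so by \eqref{eq:rice} the harmonic chain started from $\mu_T$ has finitely many marked visits in bounded time. The same is then true from Lebesgue-almost every state. It is also true from $\sigma$-almost every state, by the strong Markov property at visits, whose intensity is equivalent to $\sigma$. Since $R$ preserves $\sigma$, a first marked visit exists at each restart, unless there are no further marks.

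By \eqref{eq:domination}, the expected number of reflections before $t\wedge\zeta$ is finite, and so is the expected number of visits to each $\Sigma_{x,a}$. This proves (i). When $T_1=T_N=T$ we have $D=0$, and (ii) follows from \eqref{eq:reversal} and \eqref{eq:domination}.

For (iii), drive the two chains by the same Brownian motions and the same uniform variables at visits. Started from $\mu_T$, they separate before time $t$ with probability at most $te^{Ct}\int|\rho^j-\rho|\,\mu_T\dd\sigma$, which tends to $0$. The conclusion passes to every initial law that is absolutely continuous with respect to $\mu_T$.
\end{proof}

Let $X$ be the set of regular states for which (i) holds. It has full measure, and $\cP_t(z,X)=1$ for $z\in X$ and $t>0$ because $\cP_t(z,\cdot)$ has a density. We take $X$ as the state space. Reflections do not change $H$, so for bounded $t$ and every field,
\begin{equation}\label{eq:moments}
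  \E_z(1+H(Z_t))^k\le C_k(1+H(z))^k .
\end{equation}

\subsection{Mixing uniformly in the fine structure}

\begin{prop}[Uniform mixing]\label{prop:mixing}
Let $\rho$ be a step field with $\varpi_N(\rho)\ge\varpi>0$. The chain has a unique invariant probability measure $\pi^\rho$ on $X$, and
\[
  |\cP_tf(z)-\pi^\rho(f)|\le Ce^{-ct}(1+H(z)),\qquad|f|\le1+H,\quad z\in X.
\]
The constants depend on $\rho$ only through $\varpi$.
\end{prop}

\begin{proof}
We use Harris' theorem in the form of \cite{HM}. Suppose that $\cP_1H\le(1-c)H+C$, and that on each sublevel set of $H$ the measures $\cP_1(z,\cdot)$ dominate a common nonzero measure. Then the assertion holds at integer times, with constants depending only on $c$, $C$ and the masses of these measures. By \eqref{eq:moments} it then holds at all times.

\emph{Escape from the mirrors.} Generate the decisions from independent uniform variables $U_{x,a,n}$, the $n$th visit of site $x$ to $a$ being a reflection when $U_{x,a,n}<\rho$. Given stopping times $\tau_x$, let site $x$ switch after $\tau_x$ to an independent array $U'$, with visits numbered anew. This does not change the law of the chain. The events
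\[
  O_x=\{U'_{x,a,1}\ge\sup\rho_{x,a}\text{ for all }a\}
\]
have probability at least $\varpi$. They are independent of each other, of $U$ and of the Brownian motions. A monotone path visits each level at most once. Hence on $O_x$, site $x$ is not reflected after $\tau_x$ as long as $p_x$ keeps its sign.

In particular, let $\tau_x$ be the first time $t\ge s$ with $p_x(t)\ge0$. On $O_x$, if $F_x>0$ on $(s,s']$, then all jumps of $p_x$ in $(s,s']$ are upward, and so
\begin{equation}\label{eq:escape}
  p_x(t')-p_x(t)\ge\int_t^{t'}F_x,\qquad s\le t\le t'\le s'.
\end{equation}
The same holds with signs reversed.

\emph{Lyapunov bound.} We have $\cP_1H(z)\le H(z)+C-\gamma\E_z\int_0^1p_1^2\dd t$. It therefore suffices to show that $\E_z\int_0^1p_1^2\dd t\ge cH(z)$ when $H(z)$ is large. Suppose this fails along a sequence of fields, temperatures and states with $H(z)\to\infty$. Divide the trajectory by $\sqrt{H(z)}$. Limits below are in probability, and oscillations and suprema are over $[0,1]$.

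After rescaling, the Brownian terms tend to $0$. With probability tending to one the energy stays below $2$, and then $q$ and $F$ are Lipschitz with a fixed constant. By assumption $\osc q_1\to0$. We claim that, for every site $x$,
\begin{equation}\label{eq:claim}
  \osc q_x\to0\quad\Longrightarrow\quad\sup|F_x|\to0\ \text{ and }\ p_x(0)\to0 .
\end{equation}
A uniformly Lipschitz sequence whose primitives tend to zero uniformly also tends to zero uniformly. At an end site, we apply this first to $p_x$, which is Lipschitz up to a vanishing error, and then to $F_x$. This gives \eqref{eq:claim} there.

Let $x$ be a bulk site, and suppose $\sup|F_x|\not\to0$. Along a subsequence there are $s<1$ and $\delta>0$ such that, say, $F_x(s)>2\delta$ with probability at least $\delta$. Up to an event of vanishing probability, $F_x\ge\delta$ on $[s,s+\delta']$ in that case, for a fixed $\delta'>0$. The event $O_x$ is independent of the past at time $s$. So \eqref{eq:escape} holds with probability at least $\delta\varpi-o(1)$. It gives
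\[
  q_x(s)-2q_x(s+\delta'/2)+q_x(s+\delta')\ge\delta\delta'^2/4,
\]
contradicting $\osc q_x\to0$. Thus $\sup|F_x|\to0$. If now $|p_x(0)|\ge\delta$ along a subsequence, take $\tau_x=0$. With probability at least $\varpi-o(1)$, site $x$ moves in one direction with speed at least $\delta/2$ throughout $[0,1]$. This is again a contradiction, and \eqref{eq:claim} follows.

Since $F_x=\kappa q_{x-1}-(\nu+2\kappa)q_x+\kappa q_{x+1}$, induction with \eqref{eq:claim} gives $\osc q_x\to0$ for all $x$. Hence $p(0)\to0$ and $Kq(0)\to0$. This is impossible, because the rescaled initial energy is $1$.

\emph{Reaching a compact set of regular states.} Let $|z|\le r$. For large $\lambda$ consider the event
\[
  \Gamma=\{|W_1(t)-\lambda t|\le1\text{ and }|W_N(t)|\le1\text{ for all }t\le1\},
\]
which has positive probability. In this step constants depend on $r$ but not on $\lambda$. Reflections preserve $|p_x|$, so the $|q_x|$ and $|p_x|$ satisfy linear integral inequalities with nonnegative coefficients. The forcing $\lambda$ reaches $p_x$ after $2x-1$ integrations. Iteration gives, on $\Gamma$ and for $t\le1$,
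\begin{equation}\label{eq:majorant}
  |p_x(t)|\le C(1+\lambda t^{2x-1}),\qquad|q_x(t)|\le C(1+\lambda t^{2x}).
\end{equation}
We claim that for some $t_0\le\frac12$ independent of $\lambda$, and suitable $\tau_x$, on $\Gamma\cap\bigcap_xO_x$
\begin{equation}\label{eq:push}
  p_x(t)\ge c\lambda t^{2x-1}-C,\qquad t\le t_0,\quad1\le x\le N-1 .
\end{equation}
For $x=1$ this follows from \eqref{eq:SDE} and \eqref{eq:majorant}. Suppose it holds for $x-1$. Integrating and using \eqref{eq:majorant}, we get $F_x(t)\ge c'\lambda t^{2x-2}-C'$ after decreasing $t_0$. Let $s_x$ be the deterministic time at which this lower bound vanishes. For $t\le s_x$, both $\lambda t^{2x-1}$ and $|p_x(t)|$ are bounded by a constant, so \eqref{eq:push} holds. For $t\ge s_x$ it follows from \eqref{eq:escape} with $s=s_x$.

Now fix $\lambda$ so large that \eqref{eq:push} gives $p_x(t_0)\ge1$. With probability at least $\varpi^N\PP(\Gamma)$, the state $Z_{t_0}$ then lies in a fixed compact set $\mathcal K$ of regular states. We may take $\mathcal K$ with nonempty interior.

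\emph{Minorization.} Let $n(\omega)$ be the total number of monotone pieces of the bulk coordinates of $\omega$. Then $S\ge\varpi^{n}$, so
\[
  \sk^\rho_{1-t_0}(z,y)\ge\int\varpi^{n(\omega)}\,\BB^{z,y}_{1-t_0}(\mathrm d\omega).
\]
For regular $z,y$, the bulk momenta of the bridge have finitely many zeros, all simple. So in the realization \eqref{eq:bridge}, $n$ is almost surely constant near any given value of $(z,y,T_1,T_N)$. The right side is therefore positive and continuous, and it is bounded below for $z,y\in\mathcal K$. With the previous step, this is the required minorization.
\end{proof}

\subsection{The Green--Kubo formula}

For a step field and $\frac23T_1\le T_N\le T_1$, define
\begin{equation}\label{eq:GK}
  G^\rho_N(T_1,T_N)=\frac{\gamma^2}{T_1^2}\int_0^\infty
  \E_{\mu_{T_1}}\bigl[(p_N^2(0)-T_1)(p_1^2(t)-T_1)\bigr]\dd t .
\end{equation}
The first factor has mean zero. By Proposition~\ref{prop:mixing}, the integrand is bounded by $Ce^{-ct}$. Write $G^\rho_N(T)=G_N^\rho(T,T)$.

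\begin{lemma}[Current and heat fluctuations]\label{lem:GK}
The current of $\pi^\rho$ equals $(T_1-T_N)\,G^\rho_N(T_1,T_N)$. For the stationary chain with $T_1=T_N=T$,
\begin{equation}\label{eq:variance}
  \lim_{t\to\infty}t^{-1}\,\E(Q^1_t)^2=2T^2G^\rho_N(T).
\end{equation}
\end{lemma}

\begin{proof}
Take $T=T_1$ in \eqref{eq:h}. Then $b_1=0$ and $h=\gamma(T-T_N)(T-p_N^2)/T^2$. The drift of $e^{2D}$ is $2\gamma b_Ne^{2D}(T_N-(1-2b_NT_N)p_N^2)$, and $b_NT_N\le\frac13$. Hence $\E_z\int_0^te^{2D}p_N^2\dd s$ is bounded uniformly in $z$, and the local martingale in \eqref{eq:h} is a martingale. Let $f=\gamma(T-p_1^2)$, so that $\mu_T(f)=0$. Using \eqref{eq:reversal} twice,
\[
  \E_{\mu_T}f(Z_t)=\E_{\mu_T}[f(Z_0)e^{D_t}]
  =\int_0^t\E_{\mu_T}[f(Z_0)h(Z_s)e^{D_s}]\dd s
  =\int_0^t\E_{\mu_T}[h(Z_0)f(Z_s)]\dd s .
\]
Letting $t\to\infty$ proves the first assertion.

At equal temperatures put
\begin{equation}\label{eq:AU}
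  U^i=\gamma\int_0^t(p_i^2-T)\dd s,\qquad A^i=\sqrt{2\gamma T}\int_0^tp_i\dd W_i=U^i+Q^i_t .
\end{equation}
By mixing, $U^i$ and hence $Q^i_t$ have $L^2$ norm $O(\sqrt t)$. Under reversal $U^i$ is even and $Q^i_t$ is odd, so even and odd terms are orthogonal. Since $Q^1_t+Q^N_t$ is bounded in $L^2$,
\[
  0=\E A^1A^N=\E U^1U^N+\E Q^1_tQ^N_t=\E U^1U^N-\E(Q^1_t)^2+O(\sqrt t).
\]
Finally, reversibility and \eqref{eq:GK} give $t^{-1}\E U^1U^N\to2T^2G_N^\rho(T)$.
\end{proof}

\section{Proof of the conductance bounds}\label{sec:bounds}

\begin{prop}[Bounds uniform in the fine structure]\label{prop:bounds}
There are $c,C>0$, independent of $N$ and $\rho$, such that for every step field
\[
  \frac{c}{\cC_N(\rho)}\le N\,G^\rho_N(T)\le C\,\cC_N(\rho).
\]
\end{prop}

We work with the stationary chain at $T_1=T_N=T$, and abbreviate $G=G_N^\rho(T)$ and $\cC=\cC_N(\rho)$. The symbols $O(1)$ and $O(\sqrt t)$ refer to $t\to\infty$ at fixed $N$ and $\rho$.

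At a visit of site $x$, let $\theta$ and $\theta'$ be the signs of $p_x$ just before and just after it. Given the past, $\theta'$ has mean $(1-2\rho)\theta$ and variance $4\rho(1-\rho)$. Let $\chi$ be a function on $\Sigma$ that depends only on $q$ and $|p_x|$ on each $\Sigma_{x,a}$. By Lemma~\ref{lem:wellposed}(ii),
\begin{equation}\label{eq:M}
  M[\chi]=\sum_{\text{visits}\le t}\chi\,\bigl(\theta'-(1-2\rho)\theta\bigr)
  \quad\text{is a martingale with}\quad
  \E M[\chi]^2=4t\int\chi^2\rho(1-\rho)\,\mu_T\dd\sigma,
\end{equation}
whenever the integral is finite. The sum over $a$ converges in $L^2$. Reversal replaces $(\theta,\theta')$ by $(-\theta',-\theta)$. Therefore
\begin{equation}\label{eq:fb}
  M[\chi]-\hat M[\chi]=\sum2\rho\,\chi\,(\theta+\theta'),\qquad
  M[\chi]+\hat M[\chi]=\sum2(1-\rho)\,\chi\,(\theta'-\theta).
\end{equation}
The first sum sees only passages and the second only reflections. They give the upper and the lower bound respectively.

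\begin{proof}[Proof of the upper bound]
The energy of the sites to the left of $x$ changes by $\dd Q^1+\kappa q_x\dd q_{x-1}$, and reflections do not affect it. After an integration by parts,
\[
  Q^1_t=\kappa\int_0^tq_{x-1}\dd q_x+O(1)\quad\text{in }L^2 .
\]
Sum over $3\le x\le N-1$, so that both $x-1$ and $x$ are bulk sites. Almost surely, Lemma~\ref{lem:area} applies to each pair $(q_{x-1},q_x)$. We obtain
\[
  (N-3)\,Q^1_t=\sum_{\text{visits}\le t}g\,\frac{\theta+\theta'}2+O(1),
\]
where $g$ depends only on $q$, and $|g|\le C4^{-d(a)}(1+|q_{x-1}|)$ on $\Sigma_{x,a}$. By \eqref{eq:fb} the sum equals $M[\chi]-\hat M[\chi]$ with $\chi=g/(4\rho)$. The two terms have the same $L^2$ norm. Now \eqref{eq:variance}, \eqref{eq:M}, \eqref{eq:step} and \eqref{eq:gauss} give
\[
  2T^2(N-3)^2G\le\int\frac{g^2}\rho\,\mu_T\dd\sigma
  \le C\sum_x\frac1{\eps_x}\sum_a4^{-d(a)}e^{|a|-ca^2}\le CN\cC .
\]
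The sum over $a$ converges because there are at most $2^k$ points of depth $k$ in each unit interval.
\end{proof}

\begin{proof}[Proof of the lower bound]
\emph{A quadratic observable.} Let $\mathcal A=p\cdot\nabla_q+F\cdot\nabla_p$, and put
\[
  f=\sum_{x=1}^{N-1}(q_xp_{x+1}-q_{x+1}p_x)+\kappa q_1(K^{-1}p)_1-\kappa q_N(K^{-1}p)_N .
\]
Applied to the first sum, $\mathcal A$ telescopes to $\kappa(q_1^2-q_N^2)$. Also $\mathcal A\bigl(q_i(K^{-1}p)_i\bigr)=p_i(K^{-1}p)_i-q_i^2$. The position terms cancel, and so do the two terms in $p_1p_N$. Hence
\begin{equation}\label{eq:Af}
  \mathcal Af=m\,(p_1^2-p_N^2)+p_1\ell_1+p_N\ell_N,\qquad
  m=\kappa(K^{-1})_{11}=\kappa(K^{-1})_{NN}\ge\frac\kappa{\nu+4\kappa},
\end{equation}
where $\ell_1,\ell_N$ are linear forms in the bulk momenta. Write $f=\sum_x\alpha_x(q)p_x$. The linear forms $\alpha_x$ and $\ell_i$ have Euclidean norms bounded independently of $N$. Along the trajectory,
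\begin{equation}\label{eq:df}
  f(Z_t)-f(Z_0)=\int_0^t\mathcal Af\dd s+\sum_{i\in\{1,N\}}\int_0^t\alpha_i\,(\mathrm dp_i-F_i\dd s)
  +\sum_{\text{visits}\le t}\alpha_x|p_x|(\theta'-\theta).
\end{equation}

\emph{Forward and backward martingales.} For $\xi=\alpha_i$ or $\xi=\ell_i$, let
\[
  Y^i[\xi]=\sqrt{2\gamma T}\int_0^t\xi\dd W_i=\int_0^t\xi\,(\mathrm dp_i-F_i\dd s+\gamma p_i\dd s).
\]
Both integrands have finite variation, so the integrals are defined pathwise. Under $\Theta$, $\alpha_i$ is even and $\ell_i$ is odd. Reversing the path gives
\[
  Y^i[\alpha_i]+\hat Y^i[\alpha_i]=2\int_0^t\alpha_i\,(\mathrm dp_i-F_i\dd s),\qquad
  Y^i[\ell_i]+\hat Y^i[\ell_i]=2\gamma\int_0^tp_i\ell_i\dd s .
\]
Define the martingale
\[
  \mathcal M=M\Bigl[\frac{\alpha_x|p_x|}{2(1-\rho)}\Bigr]+\sum_{i\in\{1,N\}}\Bigl(\frac12Y^i[\alpha_i]+\frac1{2\gamma}Y^i[\ell_i]\Bigr).
\]
With the notation \eqref{eq:AU}, put $U=U^1-U^N$, $Q=Q^1_t-Q^N_t$ and $A=A^1-A^N=U+Q$. Then \eqref{eq:fb}, \eqref{eq:Af} and \eqref{eq:df} give
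\begin{equation}\label{eq:Uid}
  \frac m\gamma\,U=-\mathcal M-\hat{\mathcal M}+O(1)\quad\text{in }L^2 .
\end{equation}
By \eqref{eq:M}, \eqref{eq:step} and \eqref{eq:gauss},
\[
  \E\mathcal M^2\le Ct\Bigl(1+\sum_x\frac1{\eps_x}\sum_a\int_\TT\rho_{x,a}\Bigr)\le CtN\cC .
\]

\emph{Conclusion.} The pure jump part of $\mathcal M$ is orthogonal to the continuous martingale $A$. So is the Brownian part, because $\mu_T(p_i\alpha_i)=\mu_T(p_i\ell_i)=0$. Thus $\E A\mathcal M=0$. Since $\hat U=U$, it follows that
\[
  \E U\hat{\mathcal M}=\E U\mathcal M=-\E Q\mathcal M .
\]
Multiplying \eqref{eq:Uid} by $U$ gives
\[
  \frac m\gamma\,\E U^2=2\,\E Q\mathcal M+O(\sqrt t).
\]
Moreover $\E U^2+\E Q^2=\E A^2=4\gamma T^2t$, and $t^{-1}\E Q^2\to8T^2G$ by \eqref{eq:variance}. Divide by $t$, use the Cauchy--Schwarz inequality and let $t\to\infty$:
\[
  \frac m\gamma\,\bigl(4\gamma T^2-8T^2G\bigr)\le C\sqrt{GN\cC}.
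\]
Either $G\ge\gamma/4$, or the left side is at least $2mT^2$. In both cases $G\ge c/(N\cC)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Refinement of a step field}

Let $\rho$ be a step field. Select a finite set of levels $a$, a set of sites $x$, and a number $\eps'>0$ with $\eps'\le\eps_x$ at the selected sites. We replace each selected function $\rho_{x,a}$ by a random function with the two values $\eps'w_a$ and $1-\eps'$.

Cut $\TT$ into finitely many arcs of length at most $\delta$ on which $\rho_{x,a}$ is constant. On each arc, put the value $1-\eps'$ on a subinterval and $\eps'w_a$ on the rest. Choose the length of the subinterval so that the mean over the arc is unchanged. Then shift the pattern cyclically within the arc by a uniform random amount. The shifts are independent for different arcs and different functions. There is one exception: if $\rho$ is homogeneous and all sites are selected, we use the same functions at every site.

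The resulting field $\rho^\delta$ satisfies $\E\rho^\delta_{x,a}(s)=\rho_{x,a}(s)$, and its values at points of $\TT$ with mutual distances greater than $\delta$ are independent. We call any realization a \emph{refinement} of $\rho$. It is a step field, with $\eps_x=\eps'$ at the selected sites. For each $N$, all refinements have transparency bounded below by one positive number.

Write $\bT=(T_1,T_N)$. Let $V_t\in(0,1]$ be the minimum of $1$ and the time elapsed at $t$ since the last reflection, with $V_t=1$ if there has been none.

\begin{lemma}[Convergence in finite time]\label{lem:finite}
There are refinements $\rho^l$ with the following property. Let $N\ge4$, $t>0$ and $\bT^l\to\bT$, and let $\phi_l\to\phi$ be probability densities converging in $L^1$. Then the law of $(Z_0,Z_t,V_t)$ for the data $(\rho^l,\bT^l,\phi_l)$ converges weakly to its law for the data $(\rho,\bT,\phi)$. The same is true with $\rho$ in place of $\rho^l$.
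\end{lemma}

\begin{proof}
\emph{Skeletons.} Record every visit to a selected hyperplane $\Sigma_{x,a}$, and every reflection at the other hyperplanes. The \emph{skeleton} of a path consists of its two endpoints together with the time, the incoming state and the outcome of each recorded visit. It determines $(Z_0,Z_t,V_t)$. Let $\Omega_m$ be the space of skeletons with $m$ recorded visits. Equip $\bigcup_m\Omega_m$ with the measure $\Lambda$ that is Lebesgue in the endpoints and times, $\sigma$ in the incoming states, and counting measure in the outcomes.

As in \eqref{eq:series}, the skeleton for the data $(\rho,\bT,\phi)$ has a density $\Psi$ with respect to $\Lambda$. It is the product of $\phi$, of the probabilities $\rho$ or $1-\rho$ of the recorded outcomes, and of the factors $\int S'\dd\BB$ for the intervals between them. Here $S'$ vanishes if the path visits a selected hyperplane in the open interval, and equals $S$ otherwise. For the data $(\rho^\delta,\bT,\phi)$ the density is $L^\delta\Psi$. The factor $L^\delta$ is the product, over the visits to selected hyperplanes, of $\rho^\delta/\rho$ for reflections and $(1-\rho^\delta)/(1-\rho)$ for passages. It does not depend on $t$, $\bT$ or $\phi$, and on $\Omega_m$ it is bounded uniformly in $\delta$.

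\emph{Continuity in the temperatures.} Consider a bridge between regular states, realized by \eqref{eq:bridge}. Almost surely its bulk momenta have only simple zeros, its visits are transversal, and at no visit is $q_{x-1}$ a discontinuity point of $\rho_{x,a}$. Under a small change of $\bT$, the visits to any finite set of hyperplanes therefore persist, with the same values of $\rho$, and no new ones appear. The number of monotone pieces is unchanged and $\sum_a\sup\rho_{x,a}<\infty$, so the remaining hyperplanes contribute a factor uniformly close to $1$. Thus $S'$ is almost surely continuous at $\bT$, and $\int S'\dd\BB$ is continuous.

Let $\Psi_l$ be the density for $(\rho,\bT^l,\phi_l)$. By Scheff\'e's lemma and $\phi_l\to\phi$, we get $\Psi_l\to\Psi$ in $L^1(\Lambda)$. This proves the last sentence of the lemma.

\emph{Averaging the likelihood ratio.} Let $\Upsilon\in L^1(\Omega_m,\Lambda)$. Taking expectations over the random shifts,
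\[
  \E\Bigl|\int(L^\delta-1)\Upsilon\dd\Lambda\Bigr|^2
  =\iint\E\bigl[(L^\delta(\mathsf s)-1)(L^\delta(\mathsf s')-1)\bigr]\,\Upsilon(\mathsf s)\Upsilon(\mathsf s')\,\Lambda(\mathrm d\mathsf s)\Lambda(\mathrm d\mathsf s').
\]
For almost every pair of skeletons, the $2m$ points $q_{x-1}\bmod1$ at the recorded visits are distinct. Once $\delta$ is smaller than their mutual distances, the factors in $L^\delta(\mathsf s)L^\delta(\mathsf s')$ are independent with mean one, and the integrand vanishes. By dominated convergence the integral tends to $0$.

Apply this to a countable dense family of $\Upsilon$, for all $N$ and $m$, and pass to an almost surely convergent diagonal subsequence. We obtain refinements $\rho^l$ whose ratios $L_l$ tend to $1$ weak-$*$ in $L^\infty(\Omega_m)$, for all $N$ and $m$.

Consequently $\int_{\Omega_m}\Phi L_l\Psi_l\dd\Lambda\to\int_{\Omega_m}\Phi\Psi\dd\Lambda$ for every bounded measurable $\Phi$. Both $L_l\Psi_l$ and $\Psi$ are probability densities. The case $\Phi=1$ therefore shows that large $m$ carry uniformly small mass, and we may sum over $m$.
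\end{proof}

We now make this convergence uniform in time. Give $\R^{2N}\times(0,1]$ the complete metric $|z-z'|+\min\{1,|\log v-\log v'|\}$, and let $\sW$ be the associated quadratic Wasserstein distance. It is complete. Convergence in $\sW$ is equivalent to convergence of the integrals of all continuous $f$ with $|f|\le1+H$.

For each $N$ fix bounded, compactly supported probability densities $\phi_1,\phi_2,\dots$ that are dense in $L^1$ among all probability densities. For integers $m\ge1$, let $\Pi^\rho_{k,m}$ be the law of $(Z_m,V_m)$ when $Z_0$ has density $\phi_k$. For a step field, let $\Pi^\rho_\infty$ be the law of $(Z_1,V_1)$ when $Z_0$ has law $\pi^\rho$. For two step fields put
\[
  \mathsf d_n(\rho,\rho')=\max_{4\le N\le n}\Bigl(\,\sup_{k\le n,\ m\ge1,\ \bT}\sW\bigl(\Pi^\rho_{k,m},\Pi^{\rho'}_{k,m}\bigr)
  +\sup_{\bT}\bigl|G^\rho_N(\bT)-G^{\rho'}_N(\bT)\bigr|\Bigr).
\]
Here $\bT\in[1/n,n]^2$, and in the second supremum also $\frac23T_1\le T_N\le T_1$.

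\begin{prop}[Convergence uniformly in time]\label{prop:refine}
For every $n$, the refinements of Lemma~\ref{lem:finite} satisfy $\mathsf d_n(\rho,\rho^l)\to0$. Moreover, $G^\rho_N(\bT)$ is continuous in $\bT$, and $\Pi^\rho_{k,m}\to\Pi^\rho_\infty$ in $\sW$ as $m\to\infty$.
\end{prop}

\begin{proof}
Let $|f|\le1+H$. The pair $(Z_m,V_m)$ is a function of the path on $[m-1,m]$. Hence $\Pi^\rho_{k,m}(f)=\int\phi_k\,\cP_{m-1}f'$, where $|f'|\le C(1+H)$ by \eqref{eq:moments}. Proposition~\ref{prop:mixing} gives
\begin{equation}\label{eq:unif}
  |\Pi^\rho_{k,m}(f)-\Pi^\rho_\infty(f)|\le C_ke^{-cm}.
\end{equation}
The same holds for all $\rho^l$ and all $\bT$ in a compact set, with the same constants, because the transparencies are bounded below.

Let $\bT^l\to\bT$, and let $m_l$ either be a constant $m$ or tend to infinity. We claim that $\Pi^{\rho^l}_{k,m_l}$ at temperatures $\bT^l$ converges in $\sW$ to $\Pi^\rho_{k,m}$, respectively $\Pi^\rho_\infty$, at temperatures $\bT$. For constant $m$ this follows from Lemma~\ref{lem:finite} and \eqref{eq:moments}. The other case reduces to this one by \eqref{eq:unif}.

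Next, Lemma~\ref{lem:finite} with $\phi_l=\mu_{T_1^l}$ and \eqref{eq:moments} show that the integrand in \eqref{eq:GK} converges for each $t>0$. It is dominated by $Ce^{-ct}$, so $G^{\rho^l}_N(\bT^l)\to G_N^\rho(\bT)$.

Both convergences also hold with $\rho$ in place of $\rho^l$. Every sequence $(\bT^l,m_l)$ has a subsequence of the form just considered, and the proposition follows.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:graded}]
\emph{Construction.} For Theorem~\ref{thm:graded} take $\psi(N)=N$. Enumerate $\DD=\{a_1,a_2,\dots\}$. Choose integers $4\le n_1<n_2<\cdots$ such that
\begin{equation}\label{eq:nj}
  n_j\ge j2^j,\qquad\min\{\psi(N),N\}\ge4^j\quad\text{for all }N\ge n_j .
\end{equation}
Start from $\rho^1_{x,a}\equiv w_a$, which is a step field with $\eps_x=\frac12$. Given $\rho^j$, select the levels $a_1,\dots,a_j$ and put $\eps'=2^{-j-1}$. For Theorem~\ref{thm:main} select all sites, so that the fields remain homogeneous. For Theorem~\ref{thm:graded} select the sites $x\le j+1$. By Proposition~\ref{prop:refine} there is a refinement $\rho^{j+1}$ with
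\begin{equation}\label{eq:cauchy}
  \mathsf d_{n_{j+1}}(\rho^j,\rho^{j+1})\le n_{j+1}^{-3}.
\end{equation}

Fix $x$ and $a$. For large $j$, the function $\rho^j_{x,a}$ takes only values within $2^{-j}$ of $0$ or $1$. Refinement preserves its mean on each arc, so $\|\rho^{j+1}_{x,a}-\rho^j_{x,a}\|_{L^1}\le2^{1-j}$. Hence $\rho^j_{x,a}$ converges in $L^1$ to the indicator of a Borel set of measure $w_a$. These indicators form a deterministic field $\rho^\infty$, which is homogeneous in the first case. Since $\|\rho^j_{x,a}-\rho^\infty_{x,a}\|_{L^1}\le2w_a$, the hypothesis of Lemma~\ref{lem:wellposed}(iii) holds.

\emph{The steady state.} Fix $N$ and $\bT$. From now on $\cP_t$ is the semigroup for $\rho^\infty$. By \eqref{eq:cauchy}, for each $k$ the laws $\Pi^{\rho^j}_{k,m}$ converge in $\sW$ as $j\to\infty$, uniformly in $m$. By Lemma~\ref{lem:wellposed}(iii) their limit is $\Pi^{\rho^\infty}_{k,m}$. Exchanging limits, $\Pi^{\rho^j}_\infty$ converges to a measure $\Pi$, and
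\[
  \Pi^{\rho^\infty}_{k,m}\longrightarrow\Pi\quad\text{in }\sW\text{ as }m\to\infty,\text{ for every }k .
\]
Let $\pi_N$ be the marginal of $\Pi$ on $\R^{2N}$. It has finite second moments, and these are the limits of the second moments of $\pi^{\rho^j}$.

Let $\lambda_m$ be the law of $Z_m$ when $Z_0$ has density $\phi_k$. Paths with no reflection in $(m-\tau,m]$ contribute at most the harmonic density. So for every Borel set $B$ and $\tau\in(0,1)$,
\[
  \lambda_m(B)\le\|\sk_\tau\|_\infty\,|B|+\PP(V_m<\tau).
\]
The laws of $V_m$ converge on $(0,1]$, so they are tight there, and the last term tends to $0$ with $\tau$ uniformly in $m$. The densities of the $\lambda_m$ are therefore uniformly integrable. It follows that $\pi_N$ is absolutely continuous and that $\lambda_m(f)\to\pi_N(f)$ for every bounded measurable $f$. Applying this to $\cP_1f$ gives $\pi_N\cP_1=\pi_N$.

To obtain convergence in total variation, truncate the density of $\cP_1$:
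\[
  \sk^{(r)}(z,y)=\min\{\sk_1^{\rho^\infty}(z,y),r\}\,\mathbf 1_{|y|\le r},\qquad
  e_r(z)=1-\int\sk^{(r)}(z,y)\dd y .
\]
For each $y$, the integral $\int\sk^{(r)}(z,y)\,(\lambda_m-\pi_N)(\mathrm dz)$ tends to $0$, and it is bounded by $r\mathbf 1_{|y|\le r}$. Hence
\[
  \limsup_{m\to\infty}\|\lambda_{m+1}-\pi_N\|_{L^1}\le2\pi_N(e_r),
\]
and the right side tends to $0$ as $r\to\infty$. Since the $\phi_k$ are dense and $\cP_1$ is a contraction, $\mu\cP_m\to\pi_N$ in total variation for every absolutely continuous $\mu$.

In particular, $\pi_N$ is the only absolutely continuous probability measure invariant under $\cP_1$. The measure $\pi_N\cP_s$ is one as well, so $\pi_N$ is invariant under the whole semigroup. Convergence then holds for all real $t\to\infty$. This proves (i).

\emph{The conductance.} By \eqref{eq:cauchy}, the continuous functions $G_N^{\rho^j}(\bT)$ converge locally uniformly on $\{\frac23T_1\le T_N\le T_1\}$ to a continuous function $G^\infty_N$. The currents of $\pi^{\rho^j}$ converge to that of $\pi_N$. Lemma~\ref{lem:GK} therefore gives
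\[
  J_N(T_1,T_N)=(T_1-T_N)\,G_N^\infty(T_1,T_N).
\]
This proves (ii), with $G_N(T)=G^\infty_N(T,T)$.

Let $I\subset(0,\infty)$ be compact and $T\in I$. For large $N$, define $j$ by $n_j\le N<n_{j+1}$. Then $I\subset[1/n_{j+1},n_{j+1}]$, and \eqref{eq:cauchy} and \eqref{eq:nj} give
\[
  N\,\bigl|G_N(T)-G_N^{\rho^j}(T)\bigr|\le N\sum_{i>j}n_i^{-3}\le\frac1N\le4^{-j}.
\]
In the homogeneous construction $\cC_N(\rho^j)\le2^j$. Proposition~\ref{prop:bounds} gives
\[
  c\,2^{-j}-4^{-j}\le N\,G_N(T)\le C\,2^j+4^{-j}.
\]
For large $j$ this interval lies in $[4^{-j},4^j]$, and hence in $[1/\psi(N),\psi(N)]$ by \eqref{eq:nj}. This completes the proof of Theorem~\ref{thm:main}.

In the second construction, $\rho^j$ has $\eps_x=2^{-j}$ for $x\le j$ and $\eps_x=\frac12$ for $x>j$. So $\cC_N(\rho^j)\le2+j2^j/N\le3$. Proposition~\ref{prop:bounds} gives $c/3-4^{-j}\le NG_N(T)\le3C+4^{-j}$, which proves Theorem~\ref{thm:graded}.
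\end{proof}

\appendix
\section{Signed area as a sum over dyadic crossings}\label{app:area}

\begin{lemma}\label{lem:area}
There are Borel functions $g_a,g'_a:\R\to\R$, $a\in\DD$, and an absolute constant $C$, with
\[
  |g_a(s)|\le C4^{-d(a)}(1+|s|),\qquad|g'_a(s)|\le C4^{-d(a)},
\]
such that the following holds. Let $u,v$ be continuous on $[0,t]$, each consisting of finitely many strictly monotone pieces. Suppose that $u$ and $v$ are never dyadic at the same time, and that neither is dyadic at time $0$ or $t$. Then
\[
  \int_0^tu\dd v=\sum_a\ \sum_{v\text{ crosses }a}\pm g_a(u)+\sum_a\ \sum_{u\text{ crosses }a}\pm g'_a(v)+r .
\]
The signs are the directions of the crossings, the sums converge absolutely, and $|r|\le C(1+|u(0)|+|u(t)|)$. Touching a level without crossing it contributes nothing.
\end{lemma}

\begin{proof}
For real $s$ put $s_k=2^{-k}\lfloor2^ks\rfloor$, so that $0\le s_{k+1}-s_k\le2^{-k-1}$. Regard $u_k$ and $v_k$ as step functions of time, ignoring isolated values. The function $v_k$ jumps by $\pm2^{-k}$ when $v$ crosses a level of depth at most $k$. Its total variation is bounded uniformly in $k$, and the same is true of $u_k$. Hence $I_k=\int u_k\dd v_k$ converges to $\int u\dd v$.

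The functions $u_k$ and $v_{k'}$ have no common jumps. Integration by parts gives
\[
  I_{k+1}-I_k=\int(u_{k+1}-u_k)\dd v_{k+1}-\int(v_{k+1}-v_k)\dd u_k+\bigl[u_k(v_{k+1}-v_k)\bigr]_0^t .
\]
Sum over $k\ge0$, add $I_0$, and collect the contributions of each crossing. This gives the formula with
\[
  g_a(s)=\lfloor s\rfloor\mathbf 1_{a\in\Z}+\sum_{k\ge\max\{d(a)-1,0\}}2^{-k-1}(s_{k+1}-s_k),\qquad
  g'_a(s)=-\sum_{k\ge d(a)}2^{-k}(s_{k+1}-s_k),
\]
and with $r$ the sum of the boundary terms. The stated bounds follow from $s_{k+1}-s_k\le2^{-k-1}$. Each path crosses levels of depth $k$ only $O(2^k)$ times, so all sums converge absolutely.
\end{proof}

\end{document}
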